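# Asymptotic dimension and clustered list colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded-degree graph class of asymptotic dimension $d$ is $(d+1)$-colourable with bounded clustering. We prove that it is also $(d+1)$-*choosable* with bounded clustering whenever its Assouad–Nagata dimension is finite, and in fact under a weaker hypothesis. This gives the optimal list size for bounded-degree graphs of bounded layered treewidth, proving a conjecture of Crouch and Liu. It also does so for grids of every dimension, graphs of polynomial growth, and products of bounded-degree trees. The degree bound cannot be dropped: graphs of layered treewidth $w$ are not $w$-choosable with bounded weak diameter. This disproves the second conjecture of Crouch and Liu.

## 1. Introduction

Graphs are finite unless stated otherwise, and colourings need not be proper. A colouring of $G$ has *clustering* $N$ if every monochromatic component has at most $N$ vertices. The *weak diameter* of a vertex set is its diameter in the metric of $G$.

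A class is *$m$-choosable with bounded clustering* if, for some $N$, each of its graphs can be coloured with clustering $N$ from any lists of size $m$. Choosability *with bounded weak diameter* is defined in the same way, by bounding the weak diameter of the monochromatic components. For classes of bounded maximum degree the two notions coincide.

The graph $G^r$ joins distinct vertices at distance at most $r$ in $G$. A class $\mathcal G$ has *asymptotic dimension* at most $d$ if there is a function $g$ with the following property: for all $G\in\mathcal G$ and $r\ge1$, the graph $G^r$ has a $(d+1)$-colouring whose monochromatic components have weak diameter at most $g(r)$ in $G$ (see [2]). If $g(r)=O(r)$ is possible, then $\mathcal G$ has *Assouad–Nagata dimension* at most $d$.

### Previous results

Dimension bounds the number of colours needed in ordinary colouring. The corresponding bounds for list colouring have been proved one class at a time.

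- Dvořák and Norin [10] proved that graphs on a fixed surface are 3-choosable with bounded weak diameter.
- Crouch and Liu [5] extended this to $H$-minor-free graphs. They also showed that lists of size 2 suffice for bounded treewidth.

Both 3-choosability results rest on Euler's formula. For other sparse classes, the island method [9] gives list sizes that grow with the average degree. To my knowledge, no list size independent of $k$ was known even for $k$-planar graphs of bounded degree.

A *layering* of $G$ is a partition $V_0,V_1,\dots$ of $V(G)$ in which every edge lies within one layer or joins consecutive layers. The *layered treewidth* of $G$ is at most $w$ if $G$ has a layering and a tree-decomposition in which every bag has at most $w$ vertices in each layer. Crouch and Liu [5] posed three problems.

- **Conjecture 6.1.** Graphs of bounded layered treewidth and bounded degree are 3-choosable with bounded clustering.
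- **Conjecture 6.2.** Graphs of bounded layered treewidth are 3-choosable with bounded weak diameter.
- **Question 6.3.** What is the least $f(\Delta)$ such that bipartite graphs of maximum degree at most $\Delta$ are $f(\Delta)$-choosable with bounded clustering?

The non-list versions of both conjectures are theorems [14, 7, 2]. For the question, Crouch and Liu proved $f(\Delta)=\Omega(\log\Delta/\log\log\Delta)$.

### New results

Let $\mathcal G$ have bounded maximum degree. Let $\sigma_d(r)$ be the least $N$, possibly infinite, such that $G^r$ has a $(d+1)$-colouring with clustering $N$ for every $G\in\mathcal G$. Thus $\mathcal G$ has asymptotic dimension at most $d$ exactly when $\sigma_d(r)<\infty$ for all $r$.

Call a bounded-degree class *subfactorial* if, for **some** $D$,
$$\log\sigma_D(r)=o(r\log r)\qquad(r\to\infty).\tag{1}$$
Every bounded-degree class of finite Assouad–Nagata dimension is subfactorial, since a set of weak diameter $O(r)$ has $2^{O(r)}$ vertices.

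**Theorem 1.** *Every subfactorial class $\mathcal G$ of asymptotic dimension at most $d$ is $(d+1)$-choosable with bounded clustering.*

*More strongly, for every $k$ there is $N$ with the following property. Given $G\in\mathcal G$ and lists of size at most $k$, one can delete at most $d$ colours from each list so that, for every colour $c$, the vertices whose lists still contain $c$ induce a graph with components of size at most $N$.*

The number $D$ in (1) may be much larger than $d$, and it does not affect the list size.

Since $(G^\ell)^r=G^{\ell r}$, the hypotheses pass from $\mathcal G$ to $\mathcal G^\ell=\{G^\ell:G\in\mathcal G\}$, with the same $d$ and $D$. Hence **a subfactorial class has asymptotic dimension at most $d$ if and only if every $\mathcal G^\ell$ is $(d+1)$-choosable with bounded clustering.**

**Corollary 2.** *For fixed values of the parameters, the following statements hold with bounded clustering.*

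1. *Graphs of layered treewidth at most $w$ and maximum degree at most $\Delta$ are 3-choosable.*
2. *The $\ell$-th powers of $H$-minor-free graphs of maximum degree at most $\Delta$ are 3-choosable.*
3. *Strong products of $d$ graphs of treewidth at most $t$ and maximum degree at most $\Delta$ are $(d+1)$-choosable.*
4. *Graphs in which every ball of radius $r\ge1$ has at most $Cr^d$ vertices are $(d+1)$-choosable.*
5. *A locally finite Cayley graph of finite Assouad–Nagata dimension and asymptotic dimension $d$ is $(d+1)$-choosable.*

Part 1 is Conjecture 6.1. It covers bounded-degree graphs drawn on a fixed surface with at most $k$ crossings per edge, because these have bounded layered treewidth [8]. Part 5 covers all hyperbolic groups [4]. The list sizes in parts 1–4 are best possible in general, by the $d$-dimensional Hex theorem [12].

**Corollary 3.** *Let $\mathcal G$ be as in Theorem 1, with maximum degree at most $\Delta$. For every $N_0\geq 1$ there is $N$ with the following property. For $G\in\mathcal G$ and lists of size $d+1$, every partial list colouring with clustering $N_0$ extends to a list colouring of $G$ with clustering $N$. In particular, there are at least $(d+1)^{|V(G)|/(\Delta+1)}$ list colourings with clustering $N$.*

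Without a degree bound, list colouring and dimension behave very differently.

**Theorem 4.** *Let $w\ge1$.*

1. *Graphs of layered treewidth at most $w$ are not $w$-choosable with bounded weak diameter.*
2. *Some class of layered treewidth at most $w+1$ and Assouad–Nagata dimension 1 is not $w$-choosable with bounded weak diameter.*
3. *Graphs of layered treewidth at most $w$ are $(w+2)$-choosable with bounded weak diameter.*

So Conjecture 6.2 is false for every $w\ge3$, and the correct list size is $w+1$ or $w+2$.

Finally, Question 6.3 reduces to proper list colouring, up to a polynomial change in $\Delta$. Let $\operatorname{ch}(\Delta)$ be the largest list chromatic number of a bipartite graph of maximum degree at most $\Delta$.

**Proposition 5.** *For every $\Delta\ge1$, we have $f(\Delta)\le\operatorname{ch}(\Delta)\le f(13\Delta^3)$.*

Yu and Yu [19] recently proved $\operatorname{ch}(\Delta)=\Omega\big((\log\Delta)^2/(\log\log\Delta)^3\big)$. The same lower bound therefore holds for $f$.

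### The idea

Suppose first that the total number of colours is bounded. Around each cell of a cover, one can cut each colour along its own sphere. This is the Kolmogorov–Ostrand trick of dimension theory [17, 3].

With arbitrary lists there are far more colours than spheres. We therefore let the radius assigned to a colour vary from vertex to vertex. We order the colours and require a larger colour to have a larger radius wherever two colours share a list. The only obstruction is a short walk that meets many colours in increasing order.

In a random order, $n$ given colours are increasing with probability $1/n!$, which beats an exponential number of walks. This comparison is familiar from the analysis of random greedy algorithms [16]. It proves Theorem 1 with $D$ in place of $d$. A second, deterministic round reduces $D$ to $d$.

## 2. Cutting all colours at once

Write $N_r(A)$ for the set of vertices at distance at most $r$ from $A$. If $G$ has maximum degree at most $\Delta$, then $|N_r(A)|\le|A|(\Delta+1)^r$.

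Let $L$ assign a finite, possibly empty, list to each vertex of $G$.

- A *$c$-component of $L$* is the vertex set of a component of $G[\{v:c\in L(v)\}]$. A *component of $L$* is a $c$-component for some colour $c$.
- A *$d$-trimming* of $L$ is obtained by deleting at most $d$ colours from each list.

For $B\subseteq V(G)$, an *$r$-spacing of $L$ on $B$* assigns an integer $p(v,c)\in\{0,\dots,r\}$ to each $v\in B$ and $c\in L(v)$, subject to two conditions.

- **(S1)** If $u,v\in B$ are adjacent and $c\in L(u)\cap L(v)$, then $|p(u,c)-p(v,c)|\le1$.
- **(S2)** If $v\in B$ and $c,c'\in L(v)$ are distinct, then $|p(v,c)-p(v,c')|\ge2$.

A spacing on $B$ restricts to a spacing on every subset of $B$. The next two lemmas need no degree bound.

**Lemma 6.** *Let $r\ge1$, and fix a $(d+1)$-colouring of $G^{2r}$. Call its monochromatic components cells. Suppose that $L$ has an $r$-spacing on $N_r(A)$ for every cell $A$. Then $L$ has a $d$-trimming each of whose components lies in $N_r(A)$ for some cell $A$.*

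*Proof.* Call the colours of the fixed colouring *types*, and number them $0,\dots,d$. For each cell $A$ of nonzero type, let $p_A$ be its spacing and put $h_A(v)=\operatorname{dist}_G(v,A)$. For $v\in N_r(A)$, delete $c$ from $L(v)$ if
$$h_A(v)-p_A(v,c)\in\{0,1\}.$$

By (S2), each cell deletes at most one colour from each list. Distinct cells of the same type are at distance more than $2r$, so their $r$-neighbourhoods are disjoint. Hence the result $L'$ is a $d$-trimming.

Let $K$ be a $c$-component of $L'$. If all its vertices have type 0, then $K$ lies in one cell. Otherwise $K$ meets a cell $A$ of nonzero type. We claim that every $v\in K$ satisfies
$$v\in N_r(A)\quad\text{and}\quad h_A(v)<p_A(v,c).\tag{2}$$

If $v\in K\cap A$, then $h_A(v)=0\le p_A(v,c)$. Equality is impossible because $c$ was not deleted at $v$.

Now suppose that $u\in K$ satisfies (2), and let $v\in K$ be adjacent to $u$. Then
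$$h_A(v)\le h_A(u)+1\le p_A(u,c)\le r,$$
so $v\in N_r(A)$. By (S1),
$$h_A(v)-p_A(v,c)\le h_A(u)-p_A(u,c)+2\le1.$$
The left side is neither 0 nor 1, since $c$ was not deleted at $v$. So it is negative, and $v$ satisfies (2). As $K$ is connected, the claim follows. ∎

A *route in $B$* is a sequence of pairs $(v,c)$, with $v\in B$ and $c\in L(v)$, in which each move to the next pair is of one of two kinds:

- a *step* keeps the colour and moves to an adjacent vertex;
- a *switch* keeps the vertex and changes the colour.

The *gain* of a route with $s$ switches and $t$ steps is $2s-t$. Given a linear order on the colours, a route is *increasing* if every switch goes to a larger colour.

**Lemma 7.** *Suppose that, for some linear order on the colours, every increasing route in $B$ has gain at most $r$. Then $L$ has an $r$-spacing on $B$.*

*Proof.* Let $p(v,c)$ be the largest gain of an increasing route in $B$ ending at $(v,c)$. The route with no moves has gain 0, so $0\le p(v,c)\le r$.

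Let $u,v\in B$ be adjacent, with $c$ in both lists. Appending a step to an optimal route gives $p(v,c)\ge p(u,c)-1$. By symmetry, (S1) holds.

Let $c<c'$ lie in $L(v)$. Appending a switch gives $p(v,c')\ge p(v,c)+2$. So (S2) holds. ∎

## 3. A random order

The next lemma gives spacings of range $o(\log|B|)$ for fixed degree and list size, however many colours occur in $B$.

**Lemma 8.** *Let $G$ have maximum degree at most $\Delta$, and let all lists have size at most $k$, where $k\geq1$. Put $b=(\Delta+k)^3$. If $n\ge2b$ is an integer and $B\subseteq V(G)$ satisfies*
$$|B|\,k\,b^n<n!,$$
*then $L$ has a $2n$-spacing on $B$.*

*Proof.* Order the colours uniformly at random. A route of gain more than $2n$ has $s>n$ switches and fewer than $2s$ steps.

Fix $s$, and count the routes in $B$ with $s$ switches and fewer than $2s$ steps. Pad each to exactly $3s$ moves by adding idle moves at the end. There are at most $|B|k$ initial pairs. Each move has at most $\Delta+(k-1)+1$ possibilities. So there are at most $|B|kb^s$ such routes.

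Each of these routes visits a sequence of $s+1$ colours. It is increasing with probability $1/(s+1)!$ if these colours are distinct, and with probability 0 otherwise.

For $s>n$ we have $b/s\le1/2$. The probability that some increasing route has gain more than $2n$ is therefore at most
$$|B|k\sum_{s>n}\frac{b^s}{s!}\le|B|k\,\frac{b^n}{n!}\sum_{j\ge1}2^{-j}<1.$$
Hence some order satisfies the hypothesis of Lemma 7. ∎

**Proposition 9.** *Let $\mathcal G$ be a bounded-degree class satisfying (1) for a given $D$. For every $k$ there is $N$ such that every assignment of lists of size at most $k$ to a graph in $\mathcal G$ has a $D$-trimming with components of size at most $N$.*

*Proof.* Let $\Delta$ bound the degrees. Put
$$b=(\Delta+k)^3,\qquad M(n)=\sigma_D(4n)(\Delta+1)^{2n}.$$
By (1), $\log\big(M(n)kb^n\big)=o(n\log n)$. So we can fix $n\ge2b$ with $M(n)kb^n<n!$.

Given $G\in\mathcal G$, take a $(D+1)$-colouring of $G^{4n}$ with clustering $\sigma_D(4n)$. Every cell $A$ satisfies $|N_{2n}(A)|\le M(n)$, so Lemma 8 gives a $2n$-spacing on $N_{2n}(A)$. Lemma 6, with $r=2n$, gives the required trimming with $N=M(n)$. ∎

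## 4. Proof of Theorem 1

It suffices to prove the second statement. Indeed, a $d$-trimming of lists of size $d+1$ leaves every list nonempty, and we may then choose the colours arbitrarily.

Let $\Delta$ bound the degrees, and let $D$ satisfy (1). Increasing $D$ preserves (1), so assume $D\ge1$. Define
$$\rho=2D,\qquad P=\sigma_d(2\rho)(\Delta+1)^{\rho},\qquad \ell=2\rho+P+1.$$
These numbers are finite because $\mathcal G$ has asymptotic dimension at most $d$. Let $G\in\mathcal G$, and let $L$ have lists of size at most $k$.

**Step 1: leave only $D$ colours to be handled in each ball.** Enlarge the lists to
$$L^+(x)=\bigcup_{u\in N_\rho(x)}L(u).$$
They have size at most $k(\Delta+1)^\rho$.

The class $\mathcal G^\ell$ has bounded degree and satisfies (1) with the same $D$. By Proposition 9, $L^+$ has a $D$-trimming $L^*$ whose components **in $G^\ell$** have size at most some $Q=Q(\mathcal G,d,k)$. For each colour $c$ and vertex $v$, put
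$$X_c=\{x:c\in L^*(x)\},\qquad Y_c=N_\rho(X_c),\qquad L^0(v)=\{c\in L(v):v\notin Y_c\}.$$
All neighbourhoods here are taken in $G$. We claim that
$$\Big|\bigcup_{u\in N_\rho(x)}L^0(u)\Big|\le D\qquad\text{for every }x\in V(G).\tag{3}$$

To see this, let $u\in N_\rho(x)$ and $c\in L^0(u)$. Then $c\in L^+(x)$. Also $x\notin X_c$, since otherwise $u\in Y_c$. So $c$ belongs to $L^+(x)\setminus L^*(x)$, a set of size at most $D$.

**Step 2: cut these colours with $d$ deletions per vertex.** Order the colours arbitrarily, and consider an increasing route for $L^0$ in $G$ with $t$ steps. Split its moves into at most $t/\rho+1$ consecutive blocks, each with at most $\rho$ steps.

Each block stays within distance $\rho$ of its first vertex. By (3) it visits at most $D$ colours, so it has fewer than $D$ switches. The gain of the route is therefore at most
$$2D(t/\rho+1)-t=\rho.$$

By Lemma 7, $L^0$ has a $\rho$-spacing on $V(G)$. Apply Lemma 6 to a $(d+1)$-colouring of $G^{2\rho}$ with clustering $\sigma_d(2\rho)$. This gives a $d$-trimming $L^1$ of $L^0$ whose components in $G$ have size at most $P$.

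**Step 3: make only these deletions in the original lists.** Define
$$L'(v)=L(v)\setminus\big(L^0(v)\setminus L^1(v)\big).$$
This is a $d$-trimming of $L$.

Let $K$ be a $c$-component of $L'$. Every $v\in K\setminus Y_c$ has $c\in L^0(v)$, and hence $c\in L^1(v)$. So every component of $G[K\setminus Y_c]$ has at most $P$ vertices. In particular, $|K|\le P$ if $K$ misses $Y_c$.

Suppose that $K$ meets $Y_c$. A path in $G[K]$ has at most $P$ consecutive vertices outside $Y_c$. Thus $K\cap Y_c$ is connected in $G^{P+1}$, and $K\subseteq N_P(K\cap Y_c)$.

For each $y\in K\cap Y_c$, choose a vertex of $X_c$ within distance $\rho$ of $y$. Since $\ell=2\rho+P+1$, the chosen vertices form a set $W\subseteq X_c$ that is connected in $G^\ell$. Hence $|W|\le Q$. Finally $K\subseteq N_{P+\rho}(W)$, so
$$|K|\le Q(\Delta+1)^{P+\rho}.\qquad∎$$

## 5. Applications

*Proof of Corollary 2.* In each case we check the hypotheses of Theorem 1.

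**Part 1.** Dujmović, Esperet, Morin, Walczak and Wood [7] proved that every graph of layered treewidth $w$ and maximum degree $\Delta$ is 3-colourable with clustering $O(w^3\Delta^2)$. We apply this theorem to $G^r$.

Take a layering and a tree-decomposition $(X_t)$ of $G$ witnessing layered treewidth at most $w$. Merging the layers in consecutive groups of $r$ gives a layering of $G^r$.

The sets $N_r(X_t)$ form a tree-decomposition of $G^r$. They cover its vertices and edges. Moreover, $v\in N_r(X_t)$ exactly when $X_t$ meets the connected set $N_r(v)$, and the nodes $t$ with this property form a subtree.

A vertex of $N_r(X_t)$ in a given new layer is within distance $r$ of a vertex of $X_t$ in that layer or an adjacent new layer. There are at most $3rw$ such vertices of $X_t$. So $G^r$ has layered treewidth at most $3rw(\Delta+1)^r$. Its maximum degree is at most $(\Delta+1)^r$.

It follows that $\sigma_2(r)=2^{O(r)}$, and Theorem 1 applies with $d=2$.

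**Part 2.** Every proper minor-closed class has Assouad–Nagata dimension at most 2, by Distel [6] and Liu [13]. The hypotheses of Theorem 1 pass to powers.

**Part 3.** Classes of bounded treewidth have asymptotic dimension at most 1 [2]. Asymptotic dimension is subadditive under strong products [3, 11], so our class has asymptotic dimension at most $d$.

A graph of treewidth $t$ has layered treewidth at most $t+1$. By the proof of part 1, the $r$-th power of each factor has a 3-colouring with clustering $2^{O(r)}$. Since
$$(G_1\boxtimes\dots\boxtimes G_d)^r=G_1^r\boxtimes\dots\boxtimes G_d^r,$$
the product colouring has $3^d$ colours and clustering $2^{O(r)}$. So (1) holds with $D=3^d-1$.

**Part 4.** A graph with this growth bound has asymptotic dimension at most $d$, by Papasoglu [18]. The function $g$ can be taken to be a polynomial, by Bernshteyn and Yu [1]. Applying this to the disjoint union of the class shows that $\sigma_d(r)$ is bounded by a polynomial.

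**Part 5.** Let $X$ be the Cayley graph. Every finite subgraph $F$ of $X$ satisfies $F^r\subseteq X^r$, so clustered colourings of $X^r$ restrict to $F^r$. The finite subgraphs of $X$ therefore form a subfactorial class of asymptotic dimension at most $d$. Theorem 1 colours them with a uniform clustering bound, and compactness gives a colouring of $X$. ∎

*Proof of Corollary 3.* Let $S$ be the precoloured set. Apply Theorem 1 to $\mathcal G^{N_0+1}$ to obtain a list colouring of $G^{N_0+1}$ with some bounded clustering $N_1$. Use this colouring outside $S$.

Let $K$ be a monochromatic component of the resulting colouring of $G$. If $K\subseteq S$, then $|K|\le N_0$. Otherwise $K\setminus S$ is connected in $G^{N_0+1}$, and every vertex of $K$ is within distance $N_0$ of it. Hence $|K|\le N_1(\Delta+1)^{N_0}$.

For the count, precolour an independent set of size at least $|V(G)|/(\Delta+1)$ in all possible ways. ∎

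## 6. Unbounded degree: proof of Theorem 4

### Part 1

Fix $R\ge1$. We construct a graph $G$ with layers $0,\dots,R$ and lists of size $w$, such that every list colouring has a monochromatic path from layer 0 to layer $R$. The ends of that path are at distance at least $R$.

We build $G$ together with a rooted tree $T$. Each node $t$ carries a set $S_t$ of *tokens*. A token is a pair $(v,c)$ with $c\in L(v)$, and it lies in the layer of $v$. We maintain the following invariant.

> The tokens of $S_t$ have distinct vertices and distinct colours. Each layer has at most $w$ tokens, and at most one layer has exactly $w$.

The root has no tokens. A node with a token in layer $R$ is a leaf. At any other node $t$, create a new vertex $z_t$ and $w$ children as follows.

- **No layer has $w$ tokens.** Put $z_t$ in layer 0, with a list of $w$ new colours. For each $c\in L(z_t)$, create a child $t_c$ with token set $S_t\cup\{(z_t,c)\}$.
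- **Layer $i$ has $w$ tokens.** Put $z_t$ in layer $i+1$. Join it to the vertices of these $w$ tokens, and let its list consist of their colours. For each such token $(v,c)$, create a child $t_c$ whose token set is $S_t$ with $(v,c)$ replaced by $(z_t,c)$.

In both cases, the layer of $z_t$ has at most $w-1$ tokens of $S_t$, and it is the only layer that can have $w$ tokens at a child. So the invariant is preserved.

Give a token in layer $i$ weight $i+1$. The total weight increases by one from parent to child and never exceeds $w(R+1)^2$. Hence $T$ and $G$ are finite.

Let the bag at $t$ consist of the vertices of its tokens, together with $z_t$ if $t$ is not a leaf. Each edge lies in the bag of the node that created it. If $z_t$ belongs to the bag at a node other than $t$, then it also belongs to the bag at that node's parent. So the bags form a tree-decomposition. Each bag has at most $w$ vertices in each layer, so $G$ has layered treewidth at most $w$.

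Now let $\varphi$ be any list colouring of $G$. Walk down from the root, always moving from $t$ to the child $t_{\varphi(z_t)}$. By induction along this walk, for every token $(v,c)$ at the current node there is a path of colour $c$ from layer 0 to $v$. The walk ends at a leaf, which has a token in layer $R$. This gives the required path. ∎

### Part 2

Add to each layer of the graph above one new vertex, adjacent to the rest of that layer and with an arbitrary list of size $w$. Put the new vertices in every bag. The layered treewidth is now at most $w+1$. Every list colouring still has a monochromatic path from layer 0 to layer $R$.

Each layer has diameter at most 2, and consecutive layers are joined by an edge. So the distance between vertices in layers $i$ and $j$ lies between $|i-j|$ and $3|i-j|+2$.

For any $r$, colour consecutive blocks of $r$ layers alternately with two colours. Each monochromatic component of the $r$-th power lies in one block, so it has weak diameter at most $3r$. As $R$ varies, these graphs form a class of Assouad–Nagata dimension 1. ∎

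### Part 3

**Lemma 10.** *For all $t,k\geq1$ there is $N$ with the following property. Every assignment $L$ of lists of size at most $k$ to a graph $G$ of treewidth at most $t$ has a 1-trimming whose components have weak diameter at most $N$.*

*Proof.* Form a graph $J$ whose vertices are the pairs $(c,K)$, where $K$ is a $c$-component of $L$. Join two pairs if their sets intersect.

Take a tree-decomposition of $G$ of width at most $t$, and replace each bag by the set of pairs $(c,K)$ for which $K$ meets it. Each $K$ is connected, so this is a tree-decomposition of $J$. Its bags have size at most $q=k(t+1)$. Thus $J$ has a proper colouring $\psi$ with values in $\{1,\dots,q\}$.

Put $p(v,c)=2\psi(c,K)$, where $K$ is the $c$-component containing $v$. This is a $2q$-spacing on $V(G)$.

Graphs of treewidth at most $t$ have asymptotic dimension at most 1 [2]. So $G^{4q}$ has a 2-colouring whose cells have weak diameter in $G$ bounded in terms of $t$ and $k$. Apply Lemma 6. ∎

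Let $G$ have layered treewidth at most $w$, with layers $V_0,V_1,\dots$ and lists of size $w+2$. Each graph $G_j=G[V_{2j}\cup V_{2j+1}]$ has treewidth at most $2w-1$. Apply Lemma 10 to every $G_j$. At least $w+1$ colours remain in each list.

Root the tree-decomposition of $G$, and order the vertices by nondecreasing depth of their highest bag. Every earlier neighbour of a vertex $v$ then lies in the highest bag of $v$.

If $v\in V(G_j)$, its neighbours outside $G_j$ all lie in one layer. So at most $w$ of them precede $v$. Colour the vertices in order from the trimmed lists, avoiding the colours of these earlier neighbours.

Every monochromatic component now lies in a single $G_j$, and hence in a component of the trimmed lists there. So it has bounded weak diameter. ∎

## 7. Bipartite graphs: proof of Proposition 5

Proper colourings have clustering 1, so $f(\Delta)\le\operatorname{ch}(\Delta)$. For the other inequality we replace edges by sparse random graphs, as in the method of Nešetřil and Rödl [15].

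Let $k=\operatorname{ch}(\Delta)-1$, so $1\le k\le\Delta$. Choose a bipartite graph $H$ of maximum degree at most $\Delta$, with lists $L$ of size $k$ that admit no proper colouring. Given $N\geq1$, put $n=3kN$.

Take the union of $13k^2$ independent random perfect matchings between two sets of size $n$. One matching has no edge between two given $N$-sets on opposite sides with probability at most
$$(1-N/n)^N\le e^{-n/(9k^2)}.$$
There are at most $4^n$ pairs of such sets, and $4^ne^{-13n/9}<1$. So some outcome $J$ has an edge between every two $N$-sets on opposite sides.

Replace each vertex $v$ of $H$ by $n$ copies with list $L(v)$, and each edge of $H$ by a copy of $J$. The resulting graph $G$ is bipartite, with maximum degree at most $13k^2\Delta\le13\Delta^3$.

Consider any list colouring of $G$. For each $v\in V(H)$, choose a set $S_v$ of $3N$ copies of $v$ that have the same colour. These colours form an $L$-colouring of $H$. So some edge $uv$ of $H$ has $S_u\cup S_v$ monochromatic.

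Suppose that every component of $G[S_u\cup S_v]$ has at most $N$ vertices. Add components one at a time until their union $U$ first has at least $N$ vertices on one side, say in $S_u$. Then $|U\cap S_v|<2N$, so $|S_v\setminus U|>N$. There is no edge between $U\cap S_u$ and $S_v\setminus U$, contradicting the choice of $J$.

Thus no list colouring of $G$ has clustering $N$. Since $N$ was arbitrary, $f(13\Delta^3)>k$. ∎

## 8. What remains open

I do not know whether hypothesis (1) can be removed from Theorem 1. It is used only in Proposition 9. By Section 4, it would suffice to prove the conclusion of that proposition for every power $\mathcal G^\ell$, with any $D$ independent of $\ell$ and $k$.

For unbounded degree, Theorem 4 leaves a gap of one. Its construction also does not decide whether $k$-planar graphs are 3-choosable with bounded weak diameter.
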